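# Deciding Whether Finitely Many Unifiers Solve a Hedge Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equations between hedges may need infinitely many unifiers to describe their solutions, and the terminating solver of CLP(H) is known to be complete only on two syntactic fragments. We show that the class of *all* constraints for which finitely many unifiers suffice is decidable. The result covers ordered function symbols, variables for terms, hedges and function symbols, and regular membership atoms. It gives a terminating solver that returns a complete solved form on this whole class and recognizes every constraint outside it. In particular, it is decidable whether a word equation has a finite complete set of unifiers. The proof is a gap theorem: the sizes of the necessary unifiers are either bounded by a computable function of the input size or unbounded.

## 1 Introduction

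A hedge is a finite sequence of terms whose function symbols have no fixed arity. Variables that stand for hedges make programs over such data short, and they are the basis of the constraint logic programming languages CLP(Flex) (Coelho and Florido 2004) and CLP(H) (Dundua et al. 2015). They also make unification infinitary: some equations have no finite complete set of unifiers (Kutsia 2007).

Dundua et al. therefore give a solver that terminates but may leave equations unsolved. They ask which constraints can be solved completely, and they find two classes, the well-moded and the KIF constraints. Both are defined by syntax, and both omit simple constraints that have only one or two most general unifiers.

The goal of this paper is to reach the exact limit of solving by unifiers. Call a constraint *finitary* if finitely many unifiers of its equations account for all its solutions. We prove that finitarity is decidable for constraints over ordered function symbols, and that a solved form of every finitary constraint can be computed. No solver that answers with a finite list of unifiers can be complete on a larger class.

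To our knowledge, decidability of finitarity was not known even for word equations. Their most general solutions were studied by Lentin (1972) and Plotkin (1972). Satisfiability was shown decidable by Makanin (1977), and with regular constraints by Schulz (1990). For hedges, see Kutsia (2007) and Kutsia and Marin (2015). The closest earlier result is that of Jaffar (1990). His procedure generates a minimal complete set of word unifiers and stops if this set is finite. It does not detect that the set is infinite.

Plandowski (2006), Jeż (2016), and Ciobanu et al. (2016) represent all solutions by a finite graph, from which one can decide whether the *solution set* is finite. Diekert et al. (2026) study a related conjecture on infinite solution sets. Finitarity is a different property: $x\doteq y$ has infinitely many solutions and one most general unifier. A cycle in such a graph may only produce instances of a unifier found already. To prove that a constraint is not finitary, one has to pump a solution in such a way that the new repetitions are *forced* by the equations.

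Our proof builds on several known ideas. Linking the positions of a solution through the occurrences of variables is standard (Plandowski and Rytter 1998). Our levels are a discrete form of the narrowing of systems of isometries (Gaboriau et al. 1994), and our blocks resemble return words (Durand 1998). Changing periodic factors along a solution of a linear system is the method behind bounds on the exponent of periodicity (Kościelski and Pacholski 1996). What is new are two pumping lemmas that keep repetitions forced, and the proof that one of them applies to every sufficiently complex solution.

Section 2 fixes the terminology and Section 3 gives examples. Section 4 assigns a cost to a solution of a word equation. Section 5 contains the gap theorem for this cost. The solver is described in Section 6, and Section 7 concludes. Proofs are in the appendix.

## 2 Preliminaries

We use the language of Dundua et al. (2015) with a finite nonempty set $\mathcal F$ of unranked function symbols, all of them *ordered*. There are term variables $x$, hedge variables $\bar x$, and function variables $X$. Terms, hedges, and regular hedge expressions are given by

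$$
t::=x\mid f(H)\mid X(H),\qquad H::=h_1,\dots,h_r,\qquad \mathsf R::=\mathtt{eps}\mid \mathsf R\cdot\mathsf R\mid\mathsf R+\mathsf R\mid\mathsf R^*\mid f(\mathsf R),
$$

where $r\ge0$ and each $h_i$ is a term or a hedge variable. We write $a$ for a term $a()$. The *depth* of a ground hedge is the maximal nesting of function symbols in it. The hedges denoted by $\mathsf R$ have depth at most that of $\mathsf R$.

A *constraint* $\mathcal K$ is a conjunction of equations $H\doteq H'$ and membership atoms $H\ \mathsf{in}\ \mathsf R$. Disjunctions can be treated one disjunct at a time. A *solution* is a ground substitution that makes $\mathcal K$ true. It maps function variables to function symbols. A *unifier* is a substitution that makes the two sides of every equation of $\mathcal K$ identical. A *cover* is a set of unifiers such that every solution is an instance of one of them on the variables of $\mathcal K$. We call $\mathcal K$ *finitary* if it has a finite cover, and *infinitary* otherwise.

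A conjunction is *solved* if it consists of

- equations $v\doteq e$, where the variable $v$ occurs nowhere else, and
- atoms $x\ \mathsf{in}\ f(\mathsf R)$, $\bar x\ \mathsf{in}\ \mathsf R_1\cdot\mathsf R_2$, or $\bar x\ \mathsf{in}\ \mathsf R^*$, at most one for each variable.

A *solved form* is a finite disjunction of solved conjunctions, in which new variables are existentially quantified. The empty disjunction is $\mathsf{false}$.

A *word problem* $\mathcal E$ consists of an equation $U\doteq U'$ between nonempty words over a finite alphabet $A$ and variables, a morphism $\mu$ from $A^*$ to a finite monoid $M$, and a set $M_x\subseteq M$ for each variable $x$ of the equation. A solution $h$ maps the variables to $A^*$ so that $h(U)=h(U')$ and $\mu(h(x))\in M_x$. Any regular constraints on the variables can be written in this way. We put $n=|U|+|U'|$.

We use the following theorem (Schulz 1990; Diekert et al. 2005): *satisfiability of Boolean combinations of word equations and regular constraints is decidable.*

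## 3 Motivating Examples

The examples in this section show that syntax says little about finitarity.

**Example 1.** The equation $(\bar x,a,\bar y)\doteq(\bar z,b,\bar w)$ has the cover

$$
\{\bar z\mapsto(\bar x,a,\bar v),\ \bar y\mapsto(\bar v,b,\bar w)\},\qquad
\{\bar x\mapsto(\bar z,b,\bar v),\ \bar w\mapsto(\bar v,a,\bar y)\}.
$$

The equation $(\bar x,\bar x)\doteq(\bar y,\bar y)$ has the cover $\{\bar x\mapsto\bar y\}$. Neither is well-moded or in the KIF form, and the CLP(H) solver leaves both unchanged.

**Example 2.** The equation $(\bar x,a)\doteq(a,\bar x)$ is infinitary, since its unifiers are $\bar x\mapsto(a,\dots,a)$. It becomes finitary when we add $(\bar x,b)\doteq(b,\bar x)$ or $\bar x\ \mathsf{in}\ a+b^*$. So finitarity depends on the whole constraint, including its membership atoms.

Two things can make unifiers grow. A periodic factor may be forced to overlap itself, as in Example 2. Or the same configuration may recur at ever larger scales, as in the Fibonacci-like solutions of $(\bar x,a,b,\bar y)\doteq(\bar y,b,a,\bar x)$. Section 5 gives a pumping lemma for each.

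## 4 The Cost of a Solution

In this section $h$ is a solution of a word problem $\mathcal E$, and $W=h(U)=h(U')$ is nonempty. The *points* of $W$ are $0,\dots,|W|$. We write $W[i]$ for the letter between $i$ and $i+1$, and $W[i,j)$ for the factor between $i$ and $j$.

Each symbol of $U$ or $U'$ occupies an interval $[s,e]$, called an *occurrence*. The endpoints of occurrences are the *cuts*. There are at most $n$ cuts.

Let $k\ge 0$. If $[s,e]$ and $[s',e']$ are occurrences of the same variable $x$, and $0\le t\le |h(x)|-k$, then the points $s+t$ and $s'+t$ are *$k$-linked*. Let $\approx_k$ be the equivalence relation generated by the $k$-links. Thus $i\approx_k j$ says that the equation, with the given lengths of variables, forces the factors of length $k$ at $i$ and $j$ to be equal. We call $k$ a *level* and define

$$
C_k=\{i\mid i\approx_k c\text{ for some cut }c\},\qquad \mathit{cost}(h)=|C_0|.
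$$

We have $C_{k+1}\subseteq C_k$, and for $k>|W|$ the set $C_k$ contains only the cuts. The cost depends only on the lengths $|h(x)|$. The problem $\mathcal E$ is *bounded* if the costs of its solutions are bounded.

**Example 3.** For $xa\doteq ax$ and $h(x)=a^r$, each point $i\le r$ is $0$-linked to $i+1$. Hence the cost is $r+2$. For $x\doteq y$ the cost is at most $2$, whatever repetitions $h(x)$ contains.

A *$k$-block* is an interval between two consecutive points of $C_k$. Let $W_k$ be the word of length $|W|$ whose letter $W_k[i]$ is the $\approx_{k+1}$-class of $i$. This letter determines $W[i]$. The letters $W_k[c-1]$, for cuts $c>0$, are the *names* of level $k$. They form the set $\mathcal B_k$. The *name* of a $k$-block $[s,e]$ is $W_k[e-1]$.

**Lemma 1.** *For all levels $k$ the following hold.*

1. *A point $j>0$ is in $C_k$ iff $W_k[j-1]\in\mathcal B_k$. Moreover, $1\le|\mathcal B_k|\le|\mathcal B_{k+1}|\le n$.*
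2. *Two $k$-blocks with the same name have the same length $\ell$, and their left ends are $\approx_{k+\ell}$-equivalent.*
3. *If $[s,e]$ is a $k$-block, then $s,\dots,e-1$ are pairwise inequivalent under $\approx_k$.*
4. *$|C_k|\le(n+1)|C_{k+1}|$.*
5. *Let $b<k$. A factor of $W_b$ that lies in one $k$-block and contains at most $p$ distinct letters has length at most $p+nk$.*

Let $Q_k\in\mathcal B_k^*$ be the sequence of names of the $k$-blocks. By item 1, it is obtained from $W_k$ by deleting the letters outside $\mathcal B_k$.

By item 2, blocks with the same name have the same content in $W$. This defines a morphism $\lambda_k:\mathcal B_k^*\to A^*$ with $\lambda_k(Q_k)=W$. For $K\ge k$, two $K$-blocks with the same name also have the same content in $W_k$. This defines a morphism $\pi_{K,k}:\mathcal B_K^*\to\mathcal B_k^*$ with $\pi_{K,k}(Q_K)=Q_k$. Neither morphism erases letters.

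**Lemma 2.** *If $K\ge k$ and $|\mathcal B_K|=|\mathcal B_k|$, then the incidence matrix of $\pi_{K,k}$ is invertible over $\mathbb Z$.*

The next lemma explains the name "cost". Its second part is essentially Lentin's construction of principal solutions.

**Lemma 3.** *If $h$ is an instance of a unifier $\sigma$ of $U\doteq U'$, then $\mathit{cost}(h)\le|\sigma(U)|+1$. Conversely, $h$ is an instance of a unifier $\sigma_h$ with $\mathit{cost}(h)=|\sigma_h(U)|+1$.*

**Lemma 4.** *Given $\mathcal E$ and a number $G$, it is decidable whether $\mathcal E$ has a solution of cost greater than $G$.*

## 5 The Gap Theorem

The main results of this section are the following.

- A bounded word problem has a computable bound on its costs (Theorem 1).
- The existence of a finite complete set of word unifiers is decidable (Corollary 2).

We first give the two pumping lemmas.

### 5.1 Repeated States

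Let $k\ge1$, and let $o=[s,e]$ be an occurrence of a symbol $\alpha$. If $\alpha$ is a variable, its *head* $H_k(\alpha)$ is the sequence of names of the $k$-blocks inside $[s,e-k]$. It does not depend on $o$, and it is empty if $e-s<k$. If $\alpha$ is a letter, the head is empty. The names of the remaining $k$-blocks of $o$ form the *tail* $T_k(o)$.

The *state* at level $k$ consists of all the tails and all the values $\mu(\lambda_k(\beta))$ for $\beta\in\mathcal B_k$. Two states are *isomorphic* if a bijection between the sets of names turns one into the other.

**Lemma 5.** *If a solution has isomorphic states at levels $K>k\ge1$, and $|C_k|>|C_K|$, then $\mathcal E$ is unbounded.*

For an integer $R\ge1$, call level $k$ *$R$-sparse* if distinct $\approx_k$-equivalent points are at distance at least $k/R$.

**Corollary 1.** *There is a number $S(R)$, computable from $R$, $n$ and $|M|$, with the following property. If $\mathcal E$ is bounded, $k\ge1$, and all levels in $[k,K]$ are $R$-sparse, then $|C_k|\le(n+1)^{S(R)}|C_K|$.*

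### 5.2 Forced Overlaps

Let $w$ be a primitive word. A *$w$-run* of a word is a maximal interval of length at least $2|w|$ that spells a factor of $www\cdots$. The next lemma treats a forced overlap with a short period, provided that the overlap is not much shorter than the longest run with this period.

**Lemma 6.** *For every integer $F\ge1$ there is a number $R(F)$, computable from $F$, $n$ and $|M|$, with the following property. Suppose that for some solution, some $b\ge0$ and some $d\ge1$,*

- *$i\approx_k i+d$ and $k\ge R(F)\,(d+b)$, and*
- *all $w$-runs of $W_b$ have length at most $Fk$, where $w$ is the primitive root of $W_b[i,i+d)$.*

*Then $\mathcal E$ is unbounded.*

### 5.3 The Bound

The two lemmas do not combine directly. The threshold in Lemma 6 depends on $F$, and the obvious value of $F$ depends on how many blocks have appeared at higher levels. One threshold could then require a larger one, without end. Lemma 2 prevents this. While the number of names stays constant, a long run is always accompanied by a forced overlap of comparable length. Since there are at most $n$ names, the threshold has to be raised at most $2n$ times.

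**Theorem 1 (Gap).** *There is a computable function $G$ such that, for every word problem $\mathcal E$, either all solutions have cost at most $G(n,|M|)$, or the costs are unbounded.*

A set of unifiers of a word equation is *complete* if every unifier is an instance of one of its members.

**Corollary 2.** *It is decidable whether a word equation has a finite complete set of unifiers. If it has one, such a set can be computed.*

## 6 Solver

In this section we transfer the gap theorem to hedges and state the algorithm.

### 6.1 Encoding

Since $\mathcal F$ is finite, we can instantiate the function variables of $\mathcal K$ in all possible ways. The constraint is finitary iff all these instances are. We replace each atom $H\ \mathsf{in}\ \mathsf R$ by $\bar z\doteq H\land\bar z\ \mathsf{in}\ \mathsf R$ with a new variable $\bar z$. We also add $v\doteq v$ for every variable $v$. Neither change affects finitarity. Call the resulting constraints *normal*.

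Encode $f(H)$ as $\langle_f\,\mathit{enc}(H)\,\rangle$, a hedge as the concatenation of the codes of its elements, and a variable as itself. If the equations of a normal constraint are $H_i\doteq H_i'$ for $1\le i\le r$, put

$$
U=\mathit{enc}(H_1)\#\cdots\mathit{enc}(H_r)\#,\qquad U'=\mathit{enc}(H'_1)\#\cdots\mathit{enc}(H'_r)\#.
$$

A solution of the constraint encodes to a solution of $U\doteq U'$, and so it has a cost.

Let $\delta$ bound the depths of the regular hedge expressions in the constraint, and let $\Delta=n+\delta+1$. The codes of ground hedges of depth at most $\Delta$ form a regular word language. So do the codes of ground terms of depth at most $\Delta$, and the codes of the hedges denoted by any $\mathsf R$. Hence we can compute a word problem $\mathcal E(\mathcal K)$ whose solutions are exactly the codes of the solutions of $\mathcal K$ with values of depth at most $\Delta$.

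**Lemma 7.** *Let $h$ be a solution of a normal constraint $\mathcal K$.*

1. *$\mathcal E(\mathcal K)$ has a solution of cost at least $\mathit{cost}(h)$.*
2. *$h$ is an instance of a unifier of $\mathcal K$ whose values have codes of length less than $\mathit{cost}(h)$.*

*Moreover, $\mathcal K$ is finitary iff $\mathcal E(\mathcal K)$ is bounded.*

**Lemma 8.** *A conjunction of membership atoms without function variables can be effectively transformed into an equivalent solved form that contains only membership atoms.*

### 6.2 The Constraint Solving Algorithm

Given a constraint, the algorithm performs the following steps for each of its normal instances $\mathcal K$.

1. Compute $\mathcal E(\mathcal K)$ and the number $G=G(n,|M|)$.
2. Test whether $\mathcal E(\mathcal K)$ has a solution of cost greater than $G$. If so, stop with the answer *infinitary*.
3. List, up to renaming, all unifiers $\sigma$ of $\mathcal K$ whose values use only new term and hedge variables and have codes of length less than $G$.
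4. For each $\sigma$, solve the membership atoms of $\mathcal K\sigma$ by Lemma 8. To each disjunct add the equations $v\doteq\sigma(v)$ and the equations that record the instantiation of the function variables.

If it has not stopped in step 2, the algorithm returns the disjunction of all the conjunctions obtained.

**Theorem 2.** *The algorithm terminates on every constraint. It answers "infinitary" iff the constraint has no finite cover. Otherwise it returns a solved form equivalent to the constraint.*

An unsatisfiable constraint has the empty cover, and the algorithm returns $\mathsf{false}$ for it. So in the operational semantics of CLP(H) the algorithm detects every failure, and a conjunction has to be kept unsolved only if it is satisfiable and infinitary.

Over ordered symbols, both fragments of Dundua et al. are finitary. Well-moded constraints have finitely many solutions, and unification in the KIF form is unitary (Kutsia 2003).

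## 7 Conclusion

Which hedge constraints can be solved completely by finitely many unifiers? We have shown that, over ordered symbols, they form a decidable class, and that one terminating solver is complete on all of it. The reason is a gap: a solution that needs a sufficiently large unifier can be pumped into solutions that need arbitrarily large ones.

The result has three limits. First, it establishes decidability only. Our bound $G$ is enormous, and the complexity of finitarity is open.

Second, we exclude unordered symbols. The equation $f_{\mathsf u}(\bar x)\doteq f_{\mathsf u}(\bar y)$ with an unordered symbol expresses abelian equivalence, which makes word equations undecidable (Day et al. 2018).

Third, an infinitary equation can sometimes be replaced by a membership atom, as $(\bar x,a)\doteq(a,\bar x)$ can by $\bar x\ \mathsf{in}\ a^*$. We do not decide when this is possible.

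## Appendix A Proofs

### Proof of Lemma 1

We use three facts about links.

**(A)** If $i\approx_k j$, $i\ne j$, and $0\le t\le k$, then $i+t\approx_{k-t}j+t$. Indeed, each link of a chain from $i$ to $j$ can be shifted by $t$.

**(B)** If $i\approx_\ell j$, $\ell\ge k$, and $i\notin C_k$, then $i-1\approx_{\ell+1}j-1$. No point of the chain is a cut. So each link has positive offset in its occurrences and extends one step to the left.

**(C)** The relation $\approx_k$ is generated by $\approx_{k+1}$ and at most $n$ further pairs. A $k$-link that is not a $(k+1)$-link has offset $|h(x)|-k$, and it suffices to add such links between consecutive occurrences of each variable.

*Item 1.* If $j-1\approx_{k+1}c-1$ for a cut $c$, then $j\approx_kc$ by (A). Conversely, let $j\in C_k$ with $j>0$. Follow a chain of $k$-links from $j$ to the first cut $c$ on it. Each link starts at a point that is not a cut, so it extends to the left, and $j-1\approx_{k+1}c-1$. The inequalities hold because $\approx_{k+2}$ refines $\approx_{k+1}$ and there are at most $n$ cuts.

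*Item 2.* Let $e,e'$ be the right ends of the two blocks. Then $e-r\approx_{k+r}e'-r$ holds for $r=1$. Whenever it holds, either both points are in $C_k$ or neither is. In the second case it holds for $r+1$ by (B). So both left ends are reached at the same $r=\ell$.

*Item 3.* Suppose $i\approx_k j$ with $s\le i<j<e$. By (B) we can move both points to the left until $i=s$. Then $j\in C_k$ lies strictly inside the block, a contradiction.

*Item 4.* By (C), the set $C_k\setminus C_{k+1}$ is a union of at most $n$ classes of $\approx_{k+1}$. By item 3, each of them has at most one point in each $(k+1)$-block.

*Item 5.* The positions of the factor lie in distinct $\approx_k$-classes, by item 3. By (C), the relation $\approx_{b+1}$ arises from $\approx_k$ by adding at most $nk$ pairs. Each pair lowers the number of classes met by these positions by at most one. At most $p$ classes remain. ∎

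### Proof of Lemma 2

For a point $i$, let $P(i)\in\mathbb Z^{\mathcal B_k}$ count the names in $W_k[0,i)$. Let $\Lambda$ be the lattice spanned by the columns of the matrix. Every cut $c$ is in $C_K$, so $P(c)\in\Lambda$.

Let $i,j$ be $k$-linked through occurrences that start at $s,s'$. Then $W_k[s,i)=W_k[s',j)$, and so $P(j)-P(i)=P(s')-P(s)\in\Lambda$. Hence $P(i)\in\Lambda$ for all $i\in C_k$.

For a $k$-block $[s,e]$, the vector $P(e)-P(s)$ is the unit vector of its name. Thus $\Lambda=\mathbb Z^{\mathcal B_k}$, and the matrix is square. ∎

### Proof of Lemma 3

Let $h$ be an instance of $\sigma$. The boundaries of the symbols of $\sigma(U)=\sigma(U')$ determine at most $|\sigma(U)|+1$ points of $W$. This set contains the cuts and is closed under $0$-links, so it contains $C_0$.

Conversely, all occurrences of a variable $x$ consist of $0$-blocks with the same sequence of names. An occurrence of a letter is a single $0$-block. Call its name *literal*. By Lemma 1(2), every block with this name consists of that letter. Define $\sigma_h(x)$ from the sequence of names of $x$: replace each literal name by its letter, and each other name by a new variable. Both sides of the equation become the same image of $Q_0$. Mapping each new variable to the content of its blocks gives $h$. ∎

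### Proof of Lemma 4

We have $|C_0|>G$ iff there are distinct points $i_0,\dots,i_G$, each of which is a cut or is $0$-linked to an earlier one. Represent $i_j$ by a word variable $y_j$ for the prefix $W[0,i_j)$.

The point is a cut iff $y_j\doteq Y$ holds for some prefix $Y$ of $U$ or $U'$. Two points $y_j,y_l$ are $0$-linked iff

$$
y_j\doteq Yz\ \land\ y_l\doteq Y'z\ \land\ x\doteq zz'
$$

holds for some words $z,z'$ and some prefixes $Yx$, $Y'x$ of $U$ or $U'$ that end in the same variable $x$. Together with $\mathcal E$ and the disequations $y_j\ne y_l$, these conditions form a Boolean combination of word equations and regular constraints. ∎

### Proof of Lemma 5

Identify $\mathcal B_K$ and $\mathcal B_k$ by the isomorphism, and call this set $\mathcal B$. Write $T(o)$ for $T_K(o)=T_k(o)$. Then $\varphi=\pi_{K,k}$ is an endomorphism of $\mathcal B^*$. We have $\lambda_k\varphi=\lambda_K$ and $\mu\lambda_K=\mu\lambda_k$, so $\mu\lambda_k\varphi=\mu\lambda_k$.

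The word $\varphi(H_K(\alpha))$ is a prefix of $H_k(\alpha)$. Write $H_k(\alpha)=\varphi(H_K(\alpha))E(\alpha)$, where $E(\alpha)$ is empty if $\alpha$ is a letter. For every occurrence $o$ of $\alpha$ we have $\varphi(H_K(\alpha)T(o))=H_k(\alpha)T(o)$. Therefore

$$
\varphi(T(o))=E(\alpha)\,T(o).
$$

Put $H^0(\alpha)=H_K(\alpha)$ and $H^{r+1}(\alpha)=\varphi(H^r(\alpha))E(\alpha)$. By induction, $\varphi^r(H^0(\alpha)T(o))=H^r(\alpha)T(o)$. So the word $Q^r=\varphi^r(Q_K)$ is the product of the words $H^r(\alpha)T(o)$ along $U$, and also along $U'$.

*New solutions.* The word $\lambda_k(T(o))$ depends only on $\alpha$, and it equals $\alpha$ if $\alpha$ is a letter. Hence $h_r(x)=\lambda_k(H^r(x)T(o))$ is well defined, and $h_r(U)=\lambda_k(Q^r)=h_r(U')$. Also $\mu(h_r(x))=\mu\lambda_k(H^0(x)T(o))=\mu(h(x))$. Thus $h_r$ is a solution of $\mathcal E$.

*Their costs.* Say that two positions of $Q^r$ are *joined* if they have the same offset in two copies of a head $H^r(x)$. We claim that any two positions of $Q^r$ with the same letter are connected by joins.

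For $r=0$ and $r=1$ the word is $Q_K$ or $Q_k$, and the claim follows from Lemma 1(2). Indeed, a $(k+\ell)$-link between the left ends of $k$-blocks of length $\ell$ puts both blocks inside heads, at the same offset. The same holds for $K$.

Assume the claim for $r$. A position of $Q^{r+1}=\varphi(Q^r)$ has *type* $(\beta,t)$ if it is the $t$-th position in the image of a letter $\beta$ of $Q^r$. A join in $Q^r$ induces joins between the corresponding positions of the images. So positions of $Q^{r+1}$ with the same type are connected.

Now consider a join in $Q^1$. If it lies in the part $\varphi(H^0(x))$ of the head, it preserves the type. Otherwise it lies in $E(x)$, and it connects the $t$-th positions of $\varphi(T(o))$ and $\varphi(T(o'))$ for some $t,o,o'$. The same join is present in $Q^{r+1}$, between positions of the same two types. Every type occurs in $Q^1$. By the claim for $Q^1$, any two types with the same letter are connected by joins of the second kind. This proves the claim for $r+1$.

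Every name is the last letter of some tail, because it is the name of a block that ends at a cut and $k\ge 1$. Joins give $0$-links between the right ends of the corresponding factors of $\lambda_k(Q^r)$. By the claim, all these right ends are equivalent to cuts. So $\mathit{cost}(h_r)\ge|Q^r|$.

Since $|Q^1|>|Q^0|$, some $\varphi(\beta)$ has length at least $2$. Every $Q^r$ contains all names, so $|Q^{r+1}|>|Q^r|$ for all $r$. ∎

### Proof of Corollary 1

At an $R$-sparse level $j\ge1$, each name occurs at most $R$ times in any $j$ consecutive letters of $W_j$. A tail lists the names among at most $j$ consecutive letters, so its length is at most $nR$. Let $S(R)$ be a computable bound on the number of states with such tails, up to isomorphism.

By Lemma 5, the numbers $|C_j|$ for $j\in[k,K]$ take at most $S(R)$ values. By Lemma 1(4), consecutive values differ by a factor of at most $n+1$. ∎

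### Proof of Lemma 6

Put

$$
m=8n,\qquad \omega=|M|!,\qquad D=41m^2F,\qquad R(F)=8(\omega+5)mD^m.
$$

Let $p=|w|\le d$. By *run* we mean a $w$-run of $W_b$. Let $V$ be the maximal length of a run, and let $\ell=\lfloor k/2\rfloor-b$. By (A), the factor $W_b[i,i+d+k-b)$ has period $d$, so it lies in a run. Thus

$$
2p\le\ell,\qquad k/4\le\ell\le V\le Fk.
$$

A *window* is an interval of length $\ell$. Again by (A), the points $i+jd$ with $0\le jd\le k/2$ are $\approx_{\ell+b}$-equivalent. They are the left ends of at least $R(F)/2$ distinct windows in one run.

*Step 1: a small system of intervals.* If $[s,e]$ is an occurrence of a variable $x$ with $e-s\ge b$, call $[s,e-b]$ its *core*. All cores of $x$ spell the same factor $\gamma_x$ of $W_b$. An $(\ell+b)$-link moves a window from one core to another. Call the cuts and the right ends of cores *marks*. There are at most $2n$ marks.

Since $w$ is primitive, distinct runs overlap in fewer than $p$ letters. So a point belongs to at most two runs. Call a run *active* if it contains a mark, possibly as an endpoint. There are at most $4n$ active runs, and the marks divide them into at most $m$ *segments*.

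Call the $w$-runs of $\gamma_x$ the *pieces* of $x$. Each copy of a piece in $W_b$ is the intersection of a run with a core. There are two cases.

- The piece is a prefix or a suffix of $\gamma_x$. Then each copy is a union of segments of an active run.
- The piece is neither. Then each copy is a whole run. These copies generate an equivalence relation on runs, and we call equivalent runs *twins*.

Lay the active runs side by side on a line. Its length is at most $mV/2$. A *pairing* is a translation of the line that takes one copy of a prefix or suffix piece to another, or one active run to an active twin. Its domain and range are its *bases*.

Let $q$ be the vector of segment lengths. Endpoints of bases are linear forms in $q$ with coefficients $0,1$. The shift of a pairing, and the difference of the lengths of its two bases, are linear forms with coefficients $0,\pm1$.

Each link in a chain between our windows either moves a window to the same offset in a twin run, or is a pairing. Our windows have different offsets in their common run. So the chains use some pairing, and every run they visit has an active twin. Represent each window at the same offset in an active twin. We obtain at least $R(F)/2$ distinct windows on the line that are connected by pairings.

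*Step 2: an integer approximation.* By Dirichlet's theorem, there are an integer $1\le u\le D^m$ and integers $v_s\ge0$ such that

$$
|q_s-\theta v_s|\le\theta/D\quad\text{for every segment }s,\qquad\text{where }\theta=V/u.
$$

Every linear form $g$ with coefficients $0,\pm1$ therefore satisfies

$$
|g(q)-\theta g(v)|\le m\theta/D. \tag{1}
$$

As $D>m$, the equality $g(q)=0$ implies $g(v)=0$. So the two bases of each pairing also have equal lengths under $v$. Moreover, if $v_s>0$, then

$$
q_s\ge\frac\theta2\ge\frac{k}{8D^m}>(\omega+4)(d+b). \tag{2}
$$

*Step 3: two windows at a fixed distance.* Let $J=4mu$, so that $J\le R(F)/2$. Choose $J$ distinct windows on the line that are connected by a tree of pairings. Write their left ends as $y_j=y_0+t_j(q)$, where the form $t_j$ is the sum of the shifts on the path from the root.

We have $|t_j(q)|\le mV/2$. By (1),

$$
|t_j(v)|\le mu/2+Jm/D\le mu.
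$$

There are $2mu+1<J$ such integers. Hence $t_j(v)=t_{j'}(v)$ for two different indices $j,j'$. Put $\tau=|y_j-y_{j'}|>0$.

Each edge of the tree requires its two windows to lie in the bases of a pairing. For a window $y_l$ and a base $[\alpha,\beta]$, this means

$$
(\alpha-t_l)(q)\le y_0,\qquad y_0+\ell\le(\beta-t_l)(q).
$$

Take the left form $g$ of any such condition and the right form $g'$ of any such condition. Then $(g'-g)(q)\ge\ell$. The form $g'-g$ is a sum of at most $2J+2$ forms with coefficients $0,\pm1$. By (1), the value $\theta(g'-g)(v)$ differs from $(g'-g)(q)$ by at most

$$
(2J+2)\,m\theta/D\le10m^2V/D<V/(4F)\le\ell.
$$

So $g'(v)>g(v)$. Let $z$ be the maximum of $g(v)$ over all left forms. Then $z+1\le g'(v)$ for all right forms.

It follows that, for every $L\ge0$, the same tree of pairings is valid for the segment lengths $q+Lv$. It connects the intervals of length $\ell+L$ with left ends $y_0+Lz+t_l(q+Lv)$. Those with indices $j$ and $j'$ are at distance $\tau$, independently of $L$.

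*Step 4: new solutions.* Let $L$ be a multiple of $\omega p$. Lengthen each segment $s$ by $Lv_s$ letters. If an inactive run has an active twin, lengthen it by the same total amount as that twin. This is well defined, because active twins are paired. Leave the other runs unchanged. Each lengthening inserts copies of the period, in phase, at distance at least $p$ from the ends of the segment or run.

By (2), a lengthened segment or inactive run is longer than $b$ and than $2p$. It has no mark in its interior. So it lies in a core on each side of the equation, and inside a piece of that core. By Step 2, all copies of a piece are lengthened by the same amount. Hence all cores of a variable still spell the same word, and nothing outside the cores has changed.

Replacing the letters of $W_b$ by the letters of $A$ that they determine, we obtain a solution $h_L$ of $U\doteq U'$. By (2), each insertion is made in a periodic factor that contains $\omega$ consecutive copies of the period. The number of inserted copies is a multiple of $\omega$. Since the $\omega$-th power of every element of $M$ is idempotent, $\mu(h_L(x))=\mu(h(x))$. Thus $h_L$ is a solution of $\mathcal E$.

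Every pairing is still realized by a chain of links in $h_L$. For large $L$, the two intervals of Step 3 overlap, so they lie in the same run. Hence $h_L$ has points $y$ and $y+\tau$ with $y\approx_{\ell+L}y+\tau$. By (A), the $\approx_0$-class of $y$ has at least $L/\tau$ elements. By Lemma 1(3), no $\approx_0$-class has more than $|C_0|$ elements. So $\mathit{cost}(h_L)\ge L/\tau$. ∎

### Proof of Theorem 1

Let $\mathcal E$ be bounded and let $h$ be a solution. We may assume that $W$ is nonempty. By Lemma 1(1), the levels $1,\dots,|W|+1$ split into at most $n$ intervals on which $|\mathcal B_k|$ is constant. Let $[b,K]$ be one of them, and suppose that $|C_K|\le N$.

We bound $|C_b|$ by a computable function of $N$, $n$ and $|M|$. This suffices. We have $|C_{|W|+1}|\le n$, and Lemma 1(4) passes from each interval to the next one below, and from level $1$ to level $0$.

Put

$$
g=2n(n+3),\qquad F_1=2gN,\qquad R_1=8g\,R(F_1).
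$$

*Claim 1. Every level $k\in[b,K]$ with $k\ge R_1b$ is $R_1$-sparse.*

Suppose that $i\approx_k i+d$ with $0<d<k/R_1$. Let $w$ be the primitive root of $W_b[i,i+d)$, and let $p=|w|$. Let $I$ be a longest $w$-run of $W_b$, and let $V$ be its length. By (A), $V\ge k-b\ge k/2$. Define

$$
k'=\min\bigl(K,\lfloor V/g\rfloor\bigr).
$$

Since $k\ge R_1(d+b)/2$, we have

$$
k'\ge\frac{k}{4g}\ge R(F_1)(p+b). \tag{3}
$$

In particular $b<k'\le K$ and $p+b\le k'$. The run $I$ contains at most $p$ distinct letters. By Lemma 1(5), each $k'$-block contains at most $p+nk'\le2nk'$ of its positions.

We check that $V\le F_1k'$. If $k'=K$, then $V\le 2nK|C_K|\le F_1k'$. Otherwise $V<g(k'+1)\le F_1k'$.

On the other hand, $V\ge gk'=2nk'(n+3)$. So the first $n+2$ of the $k'$-blocks that meet $I$ are followed by at least $2nk'\ge p$ further positions of $I$. The last $n+1$ of these blocks lie inside $I$, and two of them have the same name.

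Choose two such blocks as close to each other as possible, with left ends $i'<i''$. The $k'$-blocks between $i'$ and $i''$ then have pairwise distinct names. Let $Z$ be the nonempty word formed by these names.

By Lemma 1(2), $i'\approx_{k'}i''$. Since $k'\ge p+b$, we get $W_b[i',i'+p)=W_b[i'',i''+p)$. Both factors lie in $I$, and $w$ is primitive. Hence $i''-i'=rp$ for an integer $r\ge1$, and $W_b[i',i'')$ is an $r$-th power.

The word $\pi_{k',b}(Z)$ is obtained from $W_b[i',i'')$ by deleting the letters outside $\mathcal B_b$. So it is an $r$-th power too, and all its letter counts are divisible by $r$. As $|\mathcal B_{k'}|=|\mathcal B_b|$, Lemma 2 shows that all letter counts of $Z$ are divisible by $r$. These counts are $0$ or $1$, and not all of them are $0$. Therefore $r=1$.

We have found $i'\approx_{k'}i'+p$, where $W_b[i',i'+p)$ is a conjugate of $w$. All its runs have length at most $F_1k'$, and (3) holds. By Lemma 6, $\mathcal E$ is unbounded, a contradiction. This proves Claim 1.

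Let $K'=\min(K,R_1b)$. By Claim 1 and Corollary 1,

$$
|C_{K'}|\le N_1:=(n+1)^{S(R_1)}N.
$$

Put $F_2=2nN_1R_1$ and $R_2=R(F_2)$.

*Claim 2. Every level $k\in[b,K']$ is $R_2$-sparse.*

Suppose that $i\approx_k i+d$ with $0<d<k/R_2$. Let $w$ be the primitive root of $W_0[i,i+d)$. We have $|w|\le d\le K'\le R_1k$. By Lemma 1(5), every $w$-run of $W_0$ has length at most

$$
|C_{K'}|\,(|w|+nK')\le F_2k.
$$

Lemma 6, applied to $W_0$, shows that $\mathcal E$ is unbounded, a contradiction. This proves Claim 2.

By Claim 2 and Corollary 1, $|C_b|\le(n+1)^{S(R_2)}N_1$. ∎

### Proof of Corollary 2

Regard the equation as a word problem $\mathcal E$ with trivial $M$, adding a letter to $A$ if it is empty. If there is a finite complete set of unifiers, then $\mathcal E$ is bounded by Lemma 3.

Conversely, let $\mathcal E$ be bounded and let $\vartheta$ be a unifier. Treating the variables in its values as further letters makes $\vartheta$ a solution over a larger alphabet. Replacing these letters by one letter of $A$ gives a solution of $\mathcal E$ with the same lengths, and hence the same cost. By Theorem 1 and Lemma 3, $\vartheta$ is an instance of a unifier $\sigma$ with $|\sigma(U)|<G(n,1)$. Up to renaming there are finitely many such unifiers, and they can be listed.

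Boundedness is decidable by Theorem 1 and Lemma 4. ∎

### Proof of Lemma 7

Let $W$ be the common value of $U$ and $U'$ under the code of $h$. A *term interval* is an interval of $W$ that starts with an opening bracket and ends with the matching closing bracket.

Suppose that a term interval has a cut of one side of the equation strictly inside. Values of variables are balanced, so its two outer brackets are letters of that side. Thus it spells the value of a non-variable subterm of the equations.

Suppose next that a term interval has a point of $C_0$ strictly inside. Follow a chain of $0$-links from this point to a cut. As long as the current term interval has no cut strictly inside, it lies within the occurrence used by the next link, and the link moves all of it. This gives the following fact.

**(D)** A term interval with a point of $C_0$ strictly inside spells the value of a non-variable subterm of the equations. The positions of its two outer brackets are $\approx_1$-equivalent to occurrences of letters. Hence each of these brackets is a $0$-block with a literal name.

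*Item 1.* Call a ground term *relevant* if it has depth at most $\delta$ or is the value of a non-variable subterm of the equations. Fix a ground term $a$ of depth $1$. Define $\psi(f(H))=f(\psi(H))$ if $f(H)$ is relevant, and $\psi(f(H))=a$ otherwise. Apply $\psi$ to hedges elementwise, and let $h'(v)=\psi(h(v))$.

By induction, $h'(t)=\psi(h(t))$ for every subterm $t$ of the equations. So $h'$ solves the equations. It satisfies the membership atoms because $\psi$ fixes all hedges of depth at most $\delta$. A chain of nested relevant terms of depth greater than $\delta$ has at most $n$ members. Hence the values of $h'$ have depth at most $\Delta$.

By (D), no point of $C_0$ lies strictly inside a term that $\psi$ replaces. So the points of $C_0$ correspond to distinct points of the new word. This correspondence preserves cuts and $0$-links, because $\psi$ acts in the same way on all occurrences of a variable. Thus $\mathit{cost}(h')\ge\mathit{cost}(h)$.

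*Item 2.* Consider a $0$-block whose name is not literal. It contains no $\#$. If one of its brackets were matched outside it, an endpoint of the block would lie strictly inside a term interval. By (D), that bracket would be a block with a literal name, which is impossible. So the block is the code of a hedge.

Take the word unifier $\sigma_h$ of Lemma 3. Make each of its new variables a term variable if it stands for a single term, and a hedge variable otherwise. Then the values of $\sigma_h$ are codes of hedges.

The value of a term variable is the code of a term. Indeed, an occurrence of it is either a single block, which gives a term variable, or has a point of $C_0$ strictly inside. In the latter case its outer brackets are literal by (D). Thus $\sigma_h$ encodes a unifier of $\mathcal K$ with the required properties.

*The equivalence.* If $\mathcal K$ has a finite cover, encode its members as word unifiers, treating the opening bracket of a function variable as a word variable. Lemma 3 then bounds the costs of all solutions. Conversely, if $\mathcal E(\mathcal K)$ is bounded, item 1 bounds the costs of all solutions of $\mathcal K$. Item 2 then gives a finite cover. ∎

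### Proof of Lemma 8

Let $\delta$ bound the depths of the expressions in the atoms. The codes of the hedges denoted by each expression form a regular language. Let $\nu$ be a morphism into a finite monoid that recognizes all these languages.

In a solution, every variable has a value of depth at most $\delta$. Whether the atoms hold depends only on the $\nu$-images of the codes of these values. So the conjunction is a finite disjunction over the admissible assignments of monoid elements to the variables.

It remains to describe the hedges, or the terms, of depth at most $j$ with a given $\nu$-image. We show by induction on $j$ that this set is empty or is denoted by a computable regular hedge expression. For $j=0$ there is only the empty hedge. The terms of depth at most $j+1$ with a given image form a finite union of sets $f(\mathsf R)$, with $\mathsf R$ given by the induction hypothesis. The hedges are the sequences of such terms whose images have the given product, and Kleene's theorem yields an expression for them.

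Finally, delete the disjuncts that involve an empty set. For term variables, distribute the unions over the disjunction. For hedge variables, write $\mathsf R$ as $\mathsf R\cdot\mathtt{eps}$. ∎

### Proof of Theorem 2

There are finitely many normal instances. For each of them, step 1 is effective by Theorem 1, step 2 by Lemma 4, step 3 by finite enumeration, and step 4 by Lemma 8. So the algorithm terminates.

By Theorem 1, the test in step 2 succeeds iff $\mathcal E(\mathcal K)$ is unbounded. By Lemma 7, this holds iff the instance $\mathcal K$ is infinitary. The input is infinitary iff one of its instances is.

Suppose that the test fails for all instances. By Lemma 7, the unifiers listed in step 3 form a cover of each instance $\mathcal K$. A ground instance of a unifier is a solution of $\mathcal K$ iff it satisfies the membership atoms, and step 4 expresses exactly this condition. The returned disjunction is therefore equivalent to the input.

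In each disjunct, the left-hand sides of the equations are distinct variables that occur nowhere else. The membership atoms are solved by Lemma 8. So the result is a solved form. ∎
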